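\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\lambda_{\rm gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal relaxation rates for the stochastic\\ thermomechanical Cucker--Smale model}
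\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha, Hu, Ruggeri and Yang conjectured that the spectral gap $\gap$ of their
stochastic thermomechanical Cucker--Smale model tends to the classical
relaxation rate $\lambda_*$ as the noise vanishes. We prove this conjecture
in a form that holds at every noise level. If $\eps$ is the Boltzmann constant
divided by the smallest heat capacity in a cell, then in space dimension $d$
\[
 \frac1{(1+\eps)(1+(d+2)\eps)}\le\frac{\gap}{\lambda_*}
 \le\Big(1+\frac{d+2}2\,\eps\Big)^2,
\]
whatever the number of constituents, their densities and the connected
exchange graphs. The upper bound is optimal for every $\eps$, and the lower
bound is optimal to first order in $\eps$. When $d\eps$ is below an absolute
constant, we determine the optimal lower bound exactly. It is an explicit
algebraic function of $\eps$, and it is approached by a single constituent
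coupled to a large reservoir.
\end{abstract}

\section{Introduction}\label{sec:intro}

Flocking models describe how interacting agents arrive at a common velocity.
Ha and Ruggeri~\cite{HR} added temperatures to the model of Cucker and
Smale~\cite{CS}, in such a way that the equations become the balance laws of a
homogeneous gas mixture with several velocities and temperatures~\cite{RS}.
Near equilibrium, such a mixture relaxes at rates given by the linearised
exchange terms. We ask to what extent the slowest of these rates,
$\lambda_*$, still governs the nonlinear system when fluctuations are present.

The fluctuating model was constructed by Ha, Hu, Ruggeri and Yang~\cite{HHRY}.
Its noise conserves total momentum and energy, and has strength $h$. Each
constituent carries a parameter $\eps_a$, proportional to $h$, and the
temperatures remain positive exactly when $\max_a\eps_a\le1$. The relaxation
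theorem of that paper~\cite[Theorem~3.5]{HHRY} states that
\[
 \gap(h)\ge\kappa,\qquad \limsup_{h\to0}\gap(h)\le\lambda_*,
\]
where $\kappa$ is the worst curvature of the entropy over the state space. The
constant $\kappa$ can be smaller than $\lambda_*$ by a factor of order $n^2$
for $n$ constituents (Remark~\ref{rem:kappa}). The convergence
$\gap(h)\to\lambda_*$ was left open as~\cite[Conjecture~3.7]{HHRY}.

Three lines of earlier work bear on this problem. For a fixed smooth potential
on the whole space, a limit of this kind is an instance of the harmonic
approximation~\cite{Simon}; see Chewi and Stromme~\cite{ChS} for a recent
version. Such results do not control the error as the potential or the
dimension varies. For conservative spin systems, gap estimates that are uniform
in the number of sites are known up to constant
factors~\cite{Caputo,BW,BM}. The closest of these is the work of Barthe and
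Wolff~\cite{BW} on gamma distributions with one conservation law. Finally, the
equilibrium law is log-concave, so the recent proofs of the
Kannan--Lov\'asz--Simonovits conjecture apply~\cite{BKL,BK} (see~\cite{BK} also
for the concurrent work of Song and Zhang). With the constant of~\cite{BK},
they show that $\gap$ is at least $1/25$ of its value on linear test
functions. This fixed loss does not disappear as $h\to0$.

Our first result proves the conjecture, with explicit bounds on
$\gap/\lambda_*$ that involve only $d$ and $\eps=\max_a\eps_a$. Our second
result identifies the best such bounds. We find the supremum of the ratio over
all mixtures for every $\eps$, and the infimum for $d\eps\le\delta_0$, where
$\delta_0$ is an absolute constant. For a gas, the latter range covers all cells
that contain at least a fixed number of molecules of each constituent. In the
rest of the positive regime we determine the infimum only within a factor $4$.

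The proofs start from the Bochner formula for a first eigenfunction, combined
with the Poincar\'e inequality for its gradient. This device is due to
Veysseire~\cite{Vey}, was extended to convex domains by Kolesnikov and
Milman~\cite{KM}, and appears in Klartag's improved Lichnerowicz
inequality~\cite{Kla}. We use it with the full Hessian matrix and with a free
trial field. A constant field gives the first result. For the second, we use
the gradient of an explicit eigenfunction of one constituent. In one dimension
this is the optimal choice in the intertwining method~\cite{BJ}. Here the field
is only an approximate solution, and we control its residual in the manner of
the Temple--Kato bounds~\cite{Kato}.

Section~\ref{sec:model} recalls the model and normalises its variables, and
Section~\ref{sec:main} lists the results. The bounds for all noise levels are
proved in Section~\ref{sec:all}, and the sharp lower bound in
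Section~\ref{sec:sharp}. Section~\ref{sec:ext} constructs the extremal
mixtures, and Section~\ref{sec:conc} describes what remains open. Two
approximation arguments are deferred to Appendix~\ref{app}.

\section{The model}\label{sec:model}

We recall the model of~\cite{HHRY} in the rest frame, and then describe its
equilibrium law through gamma and Gaussian variables.

\subsection{The stochastic model and its spectral gap}

There are $n\ge2$ constituents in $\R^d$, $d\ge1$, with densities $\rho_a>0$
and heat capacities $C_a>0$ per unit volume. The state is
$x=(p_a,E_a)_{a=1}^n$, and the temperatures and the entropy are
\[
 T_a=\frac{E_a-|p_a|^2/(2\rho_a)}{C_a},\qquad \eta=\sum_aC_a\log T_a .
\]
For a total energy $E>0$, the state space is the bounded convex set
\[
 \cD=\Big\{x:\ \sum_ap_a=0,\ \ \sum_aE_a=E,\ \ T_a>0\text{ for all }a\Big\}.
\]
Let $\cG_\Lambda$ and $\cG_K$ be the graph Laplacians of the symmetric exchange
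coefficients $\Lambda_{ab},K_{ab}\ge0$, and let
$\LL=\frac1n(\cG_\Lambda\otimes I_d)\oplus\frac1n\cG_K$.

\smallskip
\noindent\textbf{Condition (C).} The graphs $\{\Lambda_{ab}>0\}$ and
$\{K_{ab}>0\}$ are both connected.
\smallskip

The model is the diffusion $dx=\LL\nabla\eta\,ds+\sqrt{2h\LL}\,dW_s$, where
$h>0$ is the Boltzmann constant divided by the volume of a cell. By a
\emph{mixture} we mean a choice of $n,\rho_a,C_a,\Lambda_{ab},K_{ab},E,h$
satisfying (C). We put
\[
 \eps_a=h/C_a,\qquad \alpha_a=1/\eps_a .
\]
The Einstein density is $\pi_h\propto\exp(\eta/h)=\prod_aT_a^{\alpha_a}$ on
$\cD$, and the spectral gap is
\[
 \gap(h)=\inf_f\frac{\cE_h(f,f)}{\Var_{\pi_h}(f)},\qquad
 \cE_h(f,f)=h\int_\cD\nabla f\cdot\LL\nabla f\;\pi_h\,dx .
\]
The infimum is over nonconstant $f\in C^\infty(\overline\cD)$. These functions
are dense in the form domain used in~\cite{HHRY}, so the two definitions agree.

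Let $\bar T=E/\sum_aC_a$, $D_\rho=\diag(\rho_a)$ and $D_C=\diag(C_a)$. Writing
$\lambda_2$ for the second smallest eigenvalue, the slowest linear rate is
\begin{equation}\label{eq:lstar}
 \lambda_*=\min\bigg\{
 \frac{\lambda_2\big(D_\rho^{-1/2}\cG_\Lambda D_\rho^{-1/2}\big)}{n\bar T},\
 \frac{\lambda_2\big(D_C^{-1/2}\cG_KD_C^{-1/2}\big)}{n\bar T^2}\bigg\}.
\end{equation}

\subsection{Normalised variables}

We use the notation
\[
 A=\sum_a\alpha_a,\qquad w_a=\frac{\alpha_a}A,\qquad
 r_a=\frac{\rho_a}{\sum_b\rho_b},\qquad N=A+n+\frac{(n-1)d}2 ,
\]
and the variables $z_a=(q_a,e_a)$, $t_a$ and $y_a=(y_a^q,y_a^e)$ defined by
\[
 q_a=\frac{p_a}{\sqrt{\rho_aC_a\bar T}},\quad e_a=\frac{E_a}{C_a\bar T},\quad
 t_a=\frac{T_a}{\bar T}=e_a-\frac{|q_a|^2}2,\quad
 y_a=\sqrt{\alpha_a}\,(q_a,e_a-1).
\]
The letter $e$ always denotes an energy; exponentials are written $\exp$. In the
variable $y$, the state space is a bounded convex open subset $\Omega$ of
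\[
 \cT=\Big\{y\in\R^{n(d+1)}:\ \sum_a\sqrt{r_a}\,y_a^q=0,\ \
 \sum_a\sqrt{w_a}\,y_a^e=0\Big\}.
\]
The Einstein law becomes $\mu\propto\exp(-U)\,dy$, with
$U=-\sum_a\alpha_a\log t_a$. We write $\EE$ for the expectation under $\mu$.
The Hessian of $U$ in $\R^{n(d+1)}$ is $\sH=\bigoplus_aH(z_a)$, where
$H=-\nabla^2\log t$ and $t=e-|q|^2/2$. For $v=(\xi,\theta)\in\R^d\times\R$,
\begin{equation}\label{eq:H}
 v\cdot Hv=\frac{(\theta-q\cdot\xi)^2}{t^2}+\frac{|\xi|^2}t,\qquad
 v\cdot H^{-1}v=t^2\theta^2+t\,|\xi+\theta q|^2 .
\end{equation}
Thus $U$ is uniformly convex on $\Omega$, and it tends to $+\infty$ at
$\partial\Omega$. Moreover,
\[
 \cE_h(f,f)=\EE[\nabla_yf\cdot\sR\nabla_yf],\qquad
 \sR=\frac{(D_\rho^{-1/2}\cG_\Lambda D_\rho^{-1/2})\otimes I_d}{n\bar T}
 \oplus\frac{D_C^{-1/2}\cG_KD_C^{-1/2}}{n\bar T^2}.
\]
By (C), the range of $\sR$ is $\cT$, and its smallest eigenvalue on $\cT$ is
$\lambda_*$.

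\begin{lemma}\label{lem:rep}
Let $G_a$ be independent gamma variables with shapes $\alpha_a+1$ and unit
scale. Let $Z=(Z_a)_a$ be an independent standard Gaussian vector in the
subspace $\{\sum_a\sqrt{r_a}Z_a=0\}$ of $\R^{nd}$. Put $X_a=G_a+|Z_a|^2/2$ and
$S=\sum_aX_a$. Then the following assertions hold.
\begin{enumerate}
\item $S$ is a gamma variable with shape $N$. The variables
\begin{equation}\label{eq:rep}
 t_a=\frac AS\,\frac{G_a}{\alpha_a},\qquad
 q_a=\sqrt{\frac AS}\,\frac{Z_a}{\sqrt{\alpha_a}},\qquad
 e_a=\frac AS\,\frac{X_a}{\alpha_a}
\end{equation}
are jointly independent of $S$, and their law is given by $\mu$.
\item We have $\EE\,t_a^{-1}=(N-1)/A$ and
\begin{align*}
 \tau_a&:=\EE\,t_a=(1+\eps_a)\frac AN,\\
 \vartheta_a&:=\EE\big[t_a^2+t_a|q_a|^2\big]
 =(1+\eps_a)\big(1+(2+d(1-r_a))\eps_a\big)\frac{A^2}{N(N+1)} .
\end{align*}
\item For $0\le s<\alpha_a$, we have
$\EE\exp(se_a)\le(1-s\eps_a)^{-\alpha_a-1-d/2}$.
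\end{enumerate}
\end{lemma}

\begin{proof}
(i) The density of $(G,Z)$ is proportional to $\exp(-S)\prod_aG_a^{\alpha_a}$.
Take $S$, $q$ and $t_1,\dots,t_{n-1}$ as coordinates; then $t_n$ is determined
by $\sum_aw_ae_a=1$. The Jacobian is a constant multiple of
$S^{n-1+(n-1)d/2}$, so the new density is proportional to
$S^{N-1}\exp(-S)\prod_at_a^{\alpha_a}$. Replacing $t_a$ by $e_a$ has Jacobian
one.

(ii) The vector $Z_a$ has covariance $(1-r_a)I_d$. Multiply each quantity by
the power of $S$ that cancels $S$ in \eqref{eq:rep}, and use independence
together with $\EE S=N$, $\EE S^2=N(N+1)$ and $\EE S^{-1}=1/(N-1)$.

(iii) For every integer $j\ge0$ we have $\EE S^j\ge A^j$, so
$\EE e_a^j\le\EE(\eps_aX_a)^j$. Hence
$\EE\exp(se_a)\le\EE\exp(s\eps_aX_a)$, and the latter equals
$(1-s\eps_a)^{-\alpha_a-1}(1-s\eps_a(1-r_a))^{-d/2}$.
\end{proof}

\section{Main results}\label{sec:main}

The first result compares the nonlinear gap with the linear rate at every noise
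level.

\begin{theorem}\label{thm:all}
For every mixture with $\eps_a\le\eps$ for all $a$,
\begin{equation}\label{eq:main}
 \frac{\lambda_*}{(1+\eps)(1+(d+2)\eps)}\ \le\ \gap(h)\ \le\
 \Big(1+\frac{d+2}2\,\eps\Big)^2\lambda_* .
\end{equation}
In particular, if all the other parameters are fixed, then
$\gap(h)=\lambda_*+O(h)$ as $h\to0$.
\end{theorem}

The proof is given in Section~\ref{sec:all}. The last assertion
contains~\cite[Conjecture~3.7]{HHRY}.

\begin{remark}\label{rem:kappa}
In our variables, the constant of~\cite{HHRY} is the infimum $\kappa$ of
$(v\cdot\sH v)/(v\cdot\sR^{-1}v)$ over all states and all
$v\in\cT\setminus\{0\}$. Take $n$ identical constituents with equal $K_{ab}$,
and take $\Lambda$ so large that the second term in \eqref{eq:lstar} is the
smaller one. Let $v$ transfer energy from constituent $1$ to constituent $2$,
and let $q=0$ and $t_1=t_2\to n/2$. This gives $\kappa\le4\lambda_*/n^2$. The
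ratios in \eqref{eq:main}, by contrast, do not depend on $n$.
\end{remark}

We next ask for the best constants. Let $\underline\Gamma_d(\eps)$ and
$\overline\Gamma_d(\eps)$ be the infimum and the supremum of $\gap/\lambda_*$
over all mixtures in $\R^d$ with $\max_a\eps_a\le\eps$. Define
\begin{equation}\label{eq:gamma}
 \gamma_d(\eps)=c\,(1-\eps c),\qquad
 c=\frac4{3+(d+4)\eps+\sqrt{(3+(d+4)\eps)^2-8(1+2\eps)}} .
\end{equation}

\begin{theorem}\label{thm:sharp}
The following assertions hold for every $d\ge1$.
\begin{enumerate}
\item There is an absolute constant $\delta_0>0$ such that, if
$d\eps\le\delta_0$, then every mixture with $\max_a\eps_a\le\eps$ satisfies
\[
 \gap(h)\ge\gamma_d(\eps)\,\lambda_* .
\]
\item For every $\eps>0$, we have
$\underline\Gamma_d(\eps)\le\gamma_d(\eps)$. Hence
$\underline\Gamma_d(\eps)=\gamma_d(\eps)$ when $d\eps\le\delta_0$.
\item For every $\eps>0$, we have
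$\overline\Gamma_d(\eps)=\big(1+\frac{d+2}2\eps\big)^2$.
\end{enumerate}
\end{theorem}

Assertion (i) is proved in Section~\ref{sec:sharp}, and the other two in
Section~\ref{sec:ext}.

\begin{remark}\label{rem:sharp}
We add three comments.
\begin{enumerate}
\item Both $\gamma_d(\eps)$ and the lower constant in \eqref{eq:main} equal
$1-(d+3)\eps+O(\eps^2)$. By \eqref{eq:cbounds} below,
$\gamma_d(\eps)<2/(1+(d+2)\eps)$. So the lower bound in \eqref{eq:main} is
always within a factor $2(1+\eps)$ of the optimal one.
\item Since $\gamma_d(\eps)<1$, noise can slow down relaxation. This does not
occur in the numerical example of~\cite{HHRY}, where the computed gaps all
exceed $\lambda_*$.
\item For a gas with $\mathcal N_a$ molecules per cell, each having $D_a\ge d$
quadratic degrees of freedom, $\eps_a=2/(D_a\mathcal N_a)$. The hypothesis of
(i) then holds as soon as $\min_a\mathcal N_a\ge2/\delta_0$.
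\end{enumerate}
\end{remark}

When $\max_a\eps_a\le1$, the diffusion stays in $\cD$, and its transition
semigroup $P_s$ is the symmetric semigroup of the closure of
$\cE_h$~\cite[Theorem~3.1 and Proposition~5.1]{HHRY}. The spectral theorem
therefore gives the following consequence.

\begin{corollary}
Let $\max_a\eps_a\le\eps\le1$, and let
$\lambda=\lambda_*/((1+\eps)(1+(d+2)\eps))$. Then
\[
 \Var_{\pi_h}(P_sf)\le\exp(-2\lambda s)\,\Var_{\pi_h}(f)
 \qquad\text{for all }f\in L^2(\pi_h),\ s\ge0 .
\]
If $d\eps\le\delta_0$, the same holds with $\lambda=\gamma_d(\eps)\lambda_*$,
and no larger multiple of $\lambda_*$ is valid for all such mixtures.
\end{corollary}

By the Galilean covariance proved in~\cite[Theorem~3.8]{HHRY}, these statements
hold in every inertial frame, with $E$ replaced by the rest energy.

\section{Bounds at every noise level}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. The lower bound comes from
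averaging the inverse curvature over the equilibrium law, and the upper bound
from linear test functions.

\subsection{An inequality for trial fields}

The next lemma underlies both of our lower bounds. The field $u$ plays the role
of the gradient of a first eigenfunction. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:trial}
Let $\Omega$ be a bounded convex open subset of a subspace $\cT$ of a Euclidean
space $\mathcal V$. Let $U\in C^\infty(\Omega)$ be uniformly convex and tend to
$+\infty$ at $\partial\Omega$, and let $\mu\propto\exp(-U)\,dy$ be a probability
measure. With derivatives taken along $\cT$, put
\[
 \lambda(\mu)=\inf\big\{\EE|\nabla f|^2/\Var_\mu(f):\
 f\in C^\infty(\overline\Omega)\text{ nonconstant}\big\}.
\]
Then there are $\lambda\in(0,\lambda(\mu)]$ and a field $u:\Omega\to\cT$ with
the following properties. Both $u$ and its weak derivative are in $L^2(\mu)$,
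the mean $m=\EE u$ is nonzero, and
\begin{equation}\label{eq:trial}
 \EE[u\cdot\nabla^2U\,u]+2B(u,\Psi)-B(\Psi,\Psi)\le0
\end{equation}
for all $\Psi\in C^\infty(\overline\Omega;\mathcal V)$ with $\EE\Psi=m$. Here
$B(u,v)=\EE[\nabla u:\nabla v-\lambda\,u\cdot v]$.
\end{lemma}

For the constant field $\Psi=m$, inequality \eqref{eq:trial} reads
\begin{equation}\label{eq:const}
 \EE[u\cdot\nabla^2U\,u]\le\lambda|m|^2 .
\end{equation}
We return to the mixture. By \eqref{eq:H}, Lemma~\ref{lem:rep} and the symmetry
$q\mapsto-q$,
\[
 M:=\EE\,\sH^{-1}=\bigoplus_a\diag(\tau_aI_d,\vartheta_a)
 \le(1+\eps)(1+(d+2)\eps)\,I .
\]
For every constant vector $\ell$, we have
$v\cdot\sH v\ge2\ell\cdot v-\ell\cdot\sH^{-1}\ell$. Taking $\ell=M^{-1}\EE v$,
we see that every field $v\in L^2(\mu)$ satisfies
\begin{equation}\label{eq:jensen}
 \EE[v\cdot\sH v]\ge(\EE v)\cdot M^{-1}(\EE v).
\end{equation}

\begin{proposition}\label{prop:renorm}
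We have
\begin{equation}\label{eq:renorm}
 \gap(h)\ge\min_{v\in\cT\setminus\{0\}}\frac{v\cdot M^{-1}v}{v\cdot\sR^{-1}v}.
\end{equation}
In particular, $\gap(h)$ is at least the right-hand side of \eqref{eq:lstar}
with $\rho_a$ replaced by $\tau_a\rho_a$, with $C_a$ replaced by
$\vartheta_aC_a$, and with $\bar T$ unchanged.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:trial} in the variable $\sR^{-1/2}y\in\cT$. In this
variable $\cE_h$ is the Euclidean Dirichlet form, so $\lambda\le\gap(h)$, and
the Hessian is $\sR^{1/2}\sH\sR^{1/2}$. Put $v=\sR^{1/2}m\ne0$. By
\eqref{eq:jensen} for the field $\sR^{1/2}u$, and by \eqref{eq:const},
\[
 v\cdot M^{-1}v\le\lambda|m|^2=\lambda\,v\cdot\sR^{-1}v .
\]
This proves \eqref{eq:renorm}. A minimiser in \eqref{eq:renorm} is an
eigenvector of $\sR M^{-1}$, with the minimum as its eigenvalue. So the minimum
is a positive eigenvalue of the similar matrix $M^{-1/2}\sR M^{-1/2}$, which
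gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\noindent$\bullet$ (Lower bound): In \eqref{eq:renorm}, use the above bound on
$M$ and $v\cdot\sR^{-1}v\le|v|^2/\lambda_*$.

\medskip
\noindent$\bullet$ (Upper bound): The matrix $\sR$ is block diagonal. Hence it
has a unit eigenvector $\ell\in\cT$, with eigenvalue $\lambda_*$, that has only
momentum components or only energy components. For $f=\ell\cdot y$ we have
$\cE_h(f,f)=\lambda_*$. We claim that
\begin{equation}\label{eq:varlow}
 \Var_\mu(f)\ge\frac{A^2}{N(N+1)} .
\end{equation}

In the momentum case, $f=\sqrt{A/S}\,\ell\cdot Z$ has mean zero and is
independent of $S$. Thus $N\,\EE f^2=A$, which implies \eqref{eq:varlow}.

In the energy case, put $b_a=\ell_a/\sqrt{\alpha_a}$, so that
$\sum_a\alpha_ab_a=0$, $\sum_a\alpha_ab_a^2=1$ and $f=(A/S)\sum_ab_aX_a$. With
$s=\EE f/A$, we have $S(f-\EE f)=A\sum_a(b_a-s)X_a$. A second moment is at
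least the mean of the conditional variance given $Z$. Therefore
\[
 N(N+1)\Var_\mu(f)=A^2\,\EE\Big(\sum_a(b_a-s)X_a\Big)^2
 \ge A^2\sum_a(\alpha_a+1)(b_a-s)^2\ge A^2,
\]
and \eqref{eq:varlow} follows again.

Since $d\ge1$ and $n\le\eps A$,
\[
 \sqrt{N(N+1)}\le N+\tfrac12\le A+\tfrac{d+2}2\,n
 \le A\big(1+\tfrac{d+2}2\,\eps\big).
\]
This gives the upper bound. For the last assertion, take
$\eps=h/\min_aC_a$. \qed

\section{The sharp lower bound}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}(i). We first find an
eigenfunction for one constituent in contact with an infinite reservoir. Its
gradient then serves as the trial field for each constituent of a general
mixture. The main point is that the two conservation laws contribute a positive
term to first order, and that this term dominates all the errors, uniformly in
the mixture.

\subsection{One constituent in a reservoir}

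The number $c$ in \eqref{eq:gamma} is the smaller root of
$(1+2\eps)c^2-(3+(d+4)\eps)c+2$. This polynomial is positive at $0$ and negative
at $1$, so $0<c<1$. The equation for $c$ can be written as
\begin{equation}\label{eq:c}
 1-c=\eps c\,(2+dk),\qquad k:=\frac1{2-c}\in\big(\tfrac12,1\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:cbounds}
 \frac1{1+(d+2)\eps}<c<\frac1{1+(2+d/2)\eps},\qquad \gamma_d(\eps)<c .
\end{equation}
By \eqref{eq:c}, $\eps$ is a decreasing function of $c$, while
$\gamma_d=c\big(1-\frac{1-c}{2+dk}\big)$ is an increasing function of $c$. Hence
$\gamma_d$ is decreasing in $\eps$.

On the set $\{t=e-|q|^2/2>0\}\subset\R^{d+1}$, consider the operator
\[
 L_\eps=\eps\Delta+\nabla(\log t-e)\cdot\nabla
 =\eps\Delta+\frac1t\big(\partial_e-q\cdot\nabla_q\big)-\partial_e .
\]

\begin{lemma}\label{lem:eig}
Let
\[
 f_\eps=\exp(ce)\Big(1-ce-\frac{c^2k}2|q|^2\Big),\qquad
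 \Phi_\eps=-\frac{\nabla f_\eps}{c^2}=\exp(ce)\Big(kq,\ e+\frac{ck}2|q|^2\Big).
\]
Then $L_\eps f_\eps=-\gamma_d(\eps)f_\eps$ and
$(-L_\eps+H)\Phi_\eps=\gamma_d(\eps)\Phi_\eps$.
\end{lemma}

\begin{proof}
Write $f=f_\eps$ and $\phi=\exp(ce)$. Since $k(2-c)=1$, the formula for
$\nabla f$ gives $\partial_ef-q\cdot\nabla_qf=-c^2\phi\,t$. We also have
\[
 \partial_ef=cf-c\phi,\qquad \partial_e^2f=c^2f-2c^2\phi,\qquad
 \Delta_qf=-c^2kd\,\phi .
\]
Therefore
\[
 L_\eps f=-c(1-\eps c)f+c\phi\big[1-c-\eps c(2+dk)\big],
\]
and the bracket vanishes by \eqref{eq:c}. The second identity follows from
$\nabla L_\eps f=L_\eps\nabla f-H\nabla f$.
\end{proof}

\subsection{The effect of the conservation laws}

Let $L=\Delta-\nabla U\cdot\nabla$, with derivatives in $y$ along $\cT$. Fix a
constituent $a$. The orthogonal projection onto $\cT$ has entries
$(\delta_{ab}-\sqrt{r_ar_b})I_d$ in the momentum block and
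$\delta_{ab}-\sqrt{w_aw_b}$ in the energy block. Using also $\eps_aw_a=1/A$, we
find that for a function $\varphi$ of $z_a$ alone,
\begin{equation}\label{eq:defect}
 (L_{\eps_a}-L)\varphi=\frac1A\,\partial_e^2\varphi+r_a\eps_a\Delta_q\varphi
 +(\beta-1)\,\partial_e\varphi-Y\cdot\nabla_q\varphi,
\end{equation}
where
\[
 \beta=\sum_b\frac{w_b}{t_b},\qquad
 Y=\sqrt{r_a\eps_a}\,\sum_b\sqrt{r_b\alpha_b}\;\frac{q_b}{t_b}.
\]
We measure these terms with the parameters
\[
 \delta=d\eps,\qquad \omega=dn/A\le\delta,\qquad g=d\,r_a\eps_a\le\delta .
\]
In the rest of this section, $C$ without a subscript denotes absolute constants,
and $\|\cdot\|_p$ is the $L^p$ norm.

\begin{lemma}\label{lem:mom}
If $\delta$ is smaller than an absolute constant, the following assertions hold.
\begin{enumerate}
\item $\EE\exp(12e_a)\le C$, \ $\|e_a-1\|_4\le C\sqrt\delta$ \ and \
$\EE e_a\ge\frac12$.
\item $\beta\ge1$, \ $\EE(\beta-1)\ge\omega/4$ \ and \
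$\|\beta-1\|_4\le C\omega$.
\item $\|Y\|_4^2\le Cg\delta$.
\item For every function $\psi$ of $z_a$, we have
$|\EE[\psi\;q_a\cdot Y]|\le Cg\sqrt\delta\,\|\psi\|_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the representation \eqref{eq:rep}. A gamma variable $G$ with shape
$s\ge100$ satisfies $\|G/s-1\|_{32}+\|s/G-1\|_{32}\le Cs^{-1/2}$. Moreover,
$1\le N/A\le1+\frac32\omega$, and $1/N\le\eps_b$ for all $b$. H\"older's
inequality now gives, for every $b$,
\begin{equation}\label{eq:basic}
 \|t_b-1\|_8+\|t_b^{-1}-1\|_8\le C(\sqrt{\eps_b}+\omega),\qquad
 \|q_b\|_8^2\le Cd\eps_b .
\end{equation}

(i) The first bound follows from Lemma~\ref{lem:rep}(iii). The second follows
from \eqref{eq:basic} and $e_a=t_a+|q_a|^2/2$, and it implies the third.

(ii) Conservation of energy reads $\sum_bw_b(t_b+|q_b|^2/2)=1$. Hence
\[
 \beta-1=\sum_bw_b\Big[(t_b-1)(1-t_b^{-1})+\frac{|q_b|^2}2\Big]\ge0 .
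\]
By \eqref{eq:basic} and $w_b\eps_b=1/A$, we obtain
$\|\beta-1\|_4\le C\sum_bw_b(d\eps_b+\omega^2)\le C\omega$. By
Lemma~\ref{lem:rep}(ii), $\EE(\beta-1)=(n-1)(1+d/2)/A\ge\omega/4$.

(iii) Conservation of momentum reads $\sum_b\sqrt{r_b}Z_b=0$. Hence
\[
 Y=\sqrt{r_a\eps_aS/A}\;V,\qquad
 V=\sum_b\sqrt{r_b}\,\Big(\frac{\alpha_b}{G_b}-1\Big)Z_b .
\]
Given $(G_b)_b$, the vector $V$ is a centred Gaussian with covariance at most
$vI_d$, where $v=\sum_br_b(\alpha_b/G_b-1)^2$. Thus
$\|V\|_8^2\le Cd\|v\|_4\le Cd\eps$, and
$\|Y\|_4^2\le r_a\eps_a\|S/A\|_4\|V\|_8^2\le Cg\delta$.

(iv) For $b\ne a$, write
\[
 Z_b=Z_b'-\frac{\sqrt{r_ar_b}}{1-r_a}\,Z_a .
\]
Then $\sum_{b\ne a}\sqrt{r_b}Z_b'=0$ and $|Z|^2=|Z_a|^2/(1-r_a)+|Z'|^2$. So the
reflection $Z'\mapsto-Z'$ preserves the law of $(G,Z)$, and it leaves $S$, $z_a$
and all the $t_b$ unchanged. In the expectation we may therefore replace $Y$ by
its even part under this reflection, which is
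\[
 r_a\,q_a\Big(\frac1{t_a}-\sum_{b\ne a}\frac{r_b}{1-r_a}\,\frac1{t_b}\Big).
\]
The weights $r_b/(1-r_a)$ sum to one, so the bracket has $L^4$ norm at most
$C\sqrt\delta$ by \eqref{eq:basic}. Since $r_a\|q_a\|_4^2\le Cg$, the claim
follows from H\"older's inequality.
\end{proof}

Assertion (iv) is needed because (iii) alone would give an error of order
$\sqrt{r_a}$. That would be too large for a light constituent.

\begin{lemma}\label{lem:defect}
Let $\Phi=\Phi_{\eps_a}(z_a)$, $\Xi=(L_{\eps_a}-L)\Phi$ and $H_a=H(z_a)$. If
$\delta$ is smaller than an absolute constant, then
\begin{gather}
 \EE|\Phi|^2\ge\tfrac14,\qquad \EE[\Phi\cdot H_a^{-1}\Phi]\le C,
 \label{eq:d1}\\
 \EE[\Phi\cdot\Xi]\ge\big(\tfrac18-C\sqrt\delta\big)(g+\omega),\qquad
 \EE[\Xi\cdot H_a^{-1}\Xi]\le C\delta\,(g+\omega).\label{eq:d2}
\end{gather}
\end{lemma}

\begin{proof}
We omit the index $a$ on $q$ and $e$, and take $c$ and $k$ corresponding to
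$\eps_a$. By \eqref{eq:cbounds}, we may assume $\frac12\le c<1$. Write
$\Phi=\phi\,(kq,\zeta)$, where $\phi=\exp(ce)\ge1$ and $\zeta=e+ck|q|^2/2$.
Since $|q|^2<2e$, we have $e\le\zeta\le2e$. Also $\|H_a^{-1}\|\le C(1+e)^2$ by
\eqref{eq:H}. Thus \eqref{eq:d1} follows from Lemma~\ref{lem:mom}(i).

The derivatives in \eqref{eq:defect} are
\begin{align*}
 \partial_e\Phi&=c\Phi+\phi\,(0,1),&
 \partial_e^2\Phi&=c^2\Phi+2c\phi\,(0,1),\\
 \Delta_q\Phi&=\phi\,(0,ckd),&
 (Y\cdot\nabla_q)\Phi&=k\phi\,(Y,\,c\,q\cdot Y).
\end{align*}
Hence $\Phi\cdot\partial_e^2\Phi\ge0$, $\Phi\cdot\Delta_q\Phi\ge de/4$ and
$\Phi\cdot\partial_e\Phi\ge e$. As $\beta\ge1$, it follows that
\[
 \Phi\cdot\Xi\ge\tfrac14\,g\,e+(\beta-1)\,e-\psi\;q\cdot Y,\qquad
 \psi=k\phi^2(k+c\zeta).
\]
Here $0\le\psi\le C\exp(3e)$, so $\|\psi\|_4\le C$. By Lemma~\ref{lem:mom},
\[
 \EE[(\beta-1)e]\ge\EE(\beta-1)-\|\beta-1\|_2\,\|e-1\|_2
 \ge\tfrac14\omega-C\omega\sqrt\delta,
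\]
and $|\EE[\psi\,q\cdot Y]|\le Cg\sqrt\delta$. Together with $\EE e\ge\frac12$,
this proves the first part of \eqref{eq:d2}.

The same formulas give
\[
 \Xi\cdot H_a^{-1}\Xi\le C\exp(3e)\,\big(A^{-1}+g+(\beta-1)+|Y|\big)^2 .
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:mom} and $A^{-1}\le\omega$,
the expectation is at most $C(\omega^2+g^2+g\delta)\le C\delta(g+\omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(i)}

Apply Lemma~\ref{lem:trial} in the variable $y$, and let $\lambda$, $u$ and $m$
be as in that lemma. Since $\sR\ge\lambda_*$ on $\cT$, we have
$\gap(h)\ge\lambda_*\lambda(\mu)\ge\lambda_*\lambda$. Suppose, for a
contradiction, that $\lambda<\gamma_d(\eps)$. By \eqref{eq:const} and
\eqref{eq:jensen},
\begin{equation}\label{eq:apriori}
 \lambda\ge\frac1{(1+\eps)(1+(d+2)\eps)}\ge1-(d+3)\eps\ge1-4\delta .
\end{equation}

\noindent$\diamond$ Step A (elimination of $u$): We may assume $\eps<1$. Let
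$\Psi=(\Psi_a)_a$ be smooth on $\overline\Omega$, with $\EE\Psi=m$, and put
$F=(L+\lambda)\Psi$. By Lemma~\ref{lem:ibp}, $B(u,\Psi)=-\EE[u\cdot F]$ and
$B(\Psi,\Psi)=-\EE[\Psi\cdot F]$. Since
$u\cdot\sH u-2u\cdot F\ge-F\cdot\sH^{-1}F$, inequality \eqref{eq:trial} gives
\begin{equation}\label{eq:J}
 \sum_aJ_a(\Psi_a)\le0,\qquad
 J_a(\Psi_a):=\EE\big[\Psi_a\cdot F_a-F_a\cdot H_a^{-1}F_a\big].
\end{equation}
In terms of the residual $Q_a=(-L+H_a-\lambda)\Psi_a=H_a\Psi_a-F_a$, expanding
the square gives
\begin{equation}\label{eq:Jres}
 J_a(\Psi_a)=\EE\big[\Psi_a\cdot Q_a-Q_a\cdot H_a^{-1}Q_a\big].
\end{equation}

\noindent$\diamond$ Step B (choice of the trial field): Write
$m_a=(m_a^q,m_a^e)$ and $\Phi_a=\Phi_{\eps_a}(z_a)$. The momentum component of
$\Phi_a$ has mean zero, and its energy component is positive. So we can choose
$s_a\in\R$ such that
\[
 \Psi_a=(m_a^q,0)+s_a\Phi_a
\]
has mean $m_a$. Moreover, $s_a=0$ only if $m_a^e=0$.

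The quadratic form $J_a$ is invariant when we change the sign of all the $q_b$
and of the momentum component of the field. Under this operation $\Phi_a$ is
even and $(m_a^q,0)$ is odd, so the cross term vanishes. By \eqref{eq:H},
\begin{equation}\label{eq:split}
 J_a(\Psi_a)=\lambda(1-\lambda\tau_a)\,|m_a^q|^2+s_a^2\,J_a(\Phi_a).
\end{equation}
The first coefficient is positive, because $\tau_a\le1+\eps$ and
$\lambda<1/(1+2\eps)$ by \eqref{eq:cbounds}.

\medskip
\noindent$\diamond$ Step C (positivity of $J_a(\Phi_a)$): Let
$\nu=\gamma_d(\eps_a)-\lambda$. Since $\gamma_d$ is decreasing and smaller than
one, \eqref{eq:apriori} gives $0<\nu\le4\delta$. By Lemma~\ref{lem:eig}, the
residual of $\Phi_a$ is $\nu\Phi_a+\Xi$. Hence \eqref{eq:Jres} and
Lemma~\ref{lem:defect} yield
\begin{align*}
 J_a(\Phi_a)&\ge\nu\,\EE|\Phi_a|^2-2\nu^2\,\EE[\Phi_a\cdot H_a^{-1}\Phi_a]
 +\EE[\Phi_a\cdot\Xi]-2\,\EE[\Xi\cdot H_a^{-1}\Xi]\\
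 &\ge\big(\tfrac14-C\delta\big)\nu+\big(\tfrac18-C\sqrt\delta\big)(g+\omega).
\end{align*}
This is positive when $\delta\le\delta_0$, for a suitable absolute constant
$\delta_0$. Since $m\ne0$, \eqref{eq:split} then gives
$\sum_aJ_a(\Psi_a)>0$, which contradicts \eqref{eq:J}. Therefore
$\lambda\ge\gamma_d(\eps)$. \qed

\section{Extremal mixtures}\label{sec:ext}

It remains to show that the bounds cannot be improved. Here $\eps>0$ is
arbitrary and $\alpha=1/\eps$. We fix $h$ and prescribe the $\alpha_a$ through
$C_a=h\alpha_a$.

\subsection{Proof of Theorem~\ref{thm:sharp}(ii)}

Take $n=2$, $\alpha_1=\alpha$, $\rho_1=1$ and $\alpha_2=\rho_2=j$, where
$j\to\infty$. Choose $\Lambda_{12}$ and $K_{12}$ so that the two terms in
\eqref{eq:lstar} are equal. Then $\sR=\lambda_*I$ on $\cT$. We use the test
function $f_\eps(z_1)$. Projecting its gradient onto $\cT$ does not increase the
length, so
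\begin{equation}\label{eq:ray}
 \frac{\gap}{\lambda_*}\le
 \frac{\eps\,\EE|\nabla f_\eps(z_1)|^2}{\Var_\mu(f_\eps(z_1))}.
\end{equation}
As $j\to\infty$, we have $r_1\to0$, and $A/S\to1$ in probability. By
\eqref{eq:rep}, the law of $z_1$ converges to the probability measure
\[
 \mu_\infty\propto t^\alpha\exp(-\alpha e)\,dq\,de\qquad\text{on }\{t>0\}.
\]
We have $f_\eps^2+|\nabla f_\eps|^2\le C(1+e)^2\exp(2ce)$, and $2c<\alpha$ by
\eqref{eq:cbounds}. So Lemma~\ref{lem:rep}(iii) gives uniform integrability, and
the right-hand side of \eqref{eq:ray} converges to the same quotient under
$\mu_\infty$.

If $\varrho$ is the density of $\mu_\infty$, then
$L_\eps f=\eps\varrho^{-1}\nabla\cdot(\varrho\nabla f)$. This density vanishes
on $\{t=0\}$, and $2c<\alpha$ ensures decay at infinity. Hence we can integrate
the equation $L_\eps f_\eps=-\gamma_d(\eps)f_\eps$ by parts against $1$ and
against $f_\eps$, with no boundary terms. This gives
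\[
 \int f_\eps\,d\mu_\infty=0,\qquad
 \eps\int|\nabla f_\eps|^2\,d\mu_\infty=\gamma_d(\eps)\int f_\eps^2\,d\mu_\infty .
\]
The limit of the quotient is therefore $\gamma_d(\eps)$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(iii)}

By Theorem~\ref{thm:all}, only a lower bound for $\overline\Gamma_d(\eps)$ is
needed. Take $n\ge3$, $\rho_a=1$, $\alpha_1=\sqrt n\,\alpha$ and
$\alpha_b=\alpha$ for $b\ge2$. Let $K_{12}=1$ and $K_{1b}=0$ for $b\ge3$, and
let all the other exchange coefficients equal $\sigma$.

Fix $n$ and let $\sigma\to\infty$. The momentum rates tend to infinity. For a
positive diagonal matrix $D$, the eigenvalue
$\lambda_2(D^{-1/2}\cG_KD^{-1/2})$ is the minimum of $v\cdot\cG_Kv$ subject to
$\sum_aD_av_a=0$ and $\sum_aD_av_a^2=1$. In the limit, the minimisers satisfy
$v_2=\dots=v_n$. Thus
\[
 \lambda_2(D^{-1/2}\cG_KD^{-1/2})\ \longrightarrow\
 \frac1{D_1}+\frac1{\sum_{b\ge2}D_b}.
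\]
We use this with $D_a=C_a$ in \eqref{eq:lstar}, and with $D_a=\vartheta_aC_a$ in
Proposition~\ref{prop:renorm}. It follows that
\[
 \overline\Gamma_d(\eps)\ge\frac{1/(\vartheta_1C_1)}{1/C_1+1/\sum_{b\ge2}C_b}
 =\frac1{\vartheta_1}\Big(1+\frac{\sqrt n}{n-1}\Big)^{-1}.
\]
Now let $n\to\infty$. Then $\eps_1\to0$, $A\to\infty$ and
$N/A\to1+\frac{d+2}2\eps$. By Lemma~\ref{lem:rep}(ii), $1/\vartheta_1$ tends to
$(1+\frac{d+2}2\eps)^2$. \qed

\section{Conclusion}\label{sec:conc}

The classical relaxation rate of a mixture determines the spectral gap of the
nonlinear stochastic model up to a relative error of order $d\eps$ for small
noise, uniformly in the size and the structure of the mixture. The two extreme
cases have simple descriptions. Relaxation is slowest, relative to $\lambda_*$,
for one small constituent attached to a reservoir. It is fastest for one large
constituent weakly coupled to many small ones, which absorb part of the energy
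and lower its temperature.

Our proof of the exact lower constant uses the smallness of $d\eps$ to control
the residual of the trial field, and we have not computed $\delta_0$. We expect
the restriction to be unnecessary, but we have not been able to remove it.

\begin{conjecture}
For all $d\ge1$ and $\eps>0$, we have $\underline\Gamma_d(\eps)=\gamma_d(\eps)$.
\end{conjecture}

Our results concern the spectral gap. They do not improve the logarithmic
Sobolev inequality of~\cite{HHRY}. In view of~\cite{ChS}, the small-noise limit
of that constant should depend on the entropy far from equilibrium, and not only
on $\lambda_*$.

\appendix
\section{Approximation arguments}\label{app}

\subsection{Proof of Lemma~\ref{lem:trial}}

Let $\nabla^2U\ge\kappa_0I$ with $\kappa_0>0$. For integers $j>\min U$, the sets
$\Omega_j=\{U<j\}$ are smooth and convex. They are relatively compact in
$\Omega$ and increase to $\Omega$. Let $\mu_j$ be the normalised restriction of
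$\mu$ to $\Omega_j$, with expectation $\EE_j$. Let $\lambda_j$ be the first
positive Neumann eigenvalue of $-L$ on $\Omega_j$, where
$L=\Delta-\nabla U\cdot\nabla$. Choose an eigenfunction
$f_j\in C^\infty(\overline{\Omega_j})$ such that $u_j=\nabla f_j$ satisfies
$\EE_j|u_j|^2=1$. Define $B_j$ like $B$, using $\EE_j$ and $\lambda_j$.

We use the weighted Reilly formula~\cite{KM}, in the following form. On a smooth
bounded convex domain, every smooth $f$ with zero normal derivative satisfies
\[
 \EE_j(Lf)^2\ge\EE_j\big[\|\nabla^2f\|_{\rm HS}^2
 +\nabla f\cdot\nabla^2U\,\nabla f\big].
\]
Since $\EE_j(Lf_j)^2=\lambda_j\EE_j|u_j|^2$, this gives
\begin{equation}\label{eq:boch}
 B_j(u_j,u_j)+\EE_j[u_j\cdot\nabla^2U\,u_j]\le0 .
\end{equation}
In particular, $\lambda_j\ge\kappa_0$ and $\EE_j|\nabla u_j|^2\le\lambda_j$.
Testing with a fixed function in $C^\infty(\overline\Omega)$ shows that
$\limsup_j\lambda_j\le\lambda(\mu)$.

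Extend $u_j$ and $\nabla u_j$ by zero outside $\Omega_j$. Along a subsequence,
$\lambda_j\to\lambda\in[\kappa_0,\lambda(\mu)]$ and both fields converge weakly
in $L^2(\mu)$. Let $u$ be the limit of $u_j$. Every compact subset of $\Omega$
lies in $\Omega_j$ for large $j$, so the limit of $\nabla u_j$ is the weak
derivative of $u$.

Let $\Psi\in C^\infty(\overline\Omega;\mathcal V)$. The Poincar\'e inequality
for $\mu_j$, applied to each component of $u_j-\Psi$, gives
\[
 B_j(u_j-\Psi,u_j-\Psi)\ge-\lambda_j\,|\EE_j(u_j-\Psi)|^2 .
\]
Combining this with \eqref{eq:boch}, we obtain
\begin{equation}\label{eq:prelimit}
 \EE_j[u_j\cdot\nabla^2U\,u_j]+2B_j(u_j,\Psi)-B_j(\Psi,\Psi)
 \le\lambda_j\,|\EE_j(u_j-\Psi)|^2 .
\end{equation}
For $\Psi=0$, the left-hand side is at least $\kappa_0$. Hence
$\lambda|m|^2\ge\kappa_0$, and $m\ne0$. If $\EE\Psi=m$, the right-hand side
tends to zero. The first term on the left is weakly lower semicontinuous, and
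the other two converge because $\mu(\Omega_j)\to1$. This proves
\eqref{eq:trial}. \qed

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
Suppose that $\alpha_b>1$ for all $b$. Let $\Psi$ be smooth on
$\overline\Omega$, and let $v$ and its weak derivative belong to $L^2(\mu)$.
Then $L\Psi\in L^2(\mu)$ and $\EE[\nabla v:\nabla\Psi]=-\EE[v\cdot L\Psi]$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on the mixture and on $\Psi$. By
\eqref{eq:rep}, $w_bt_b=G_b/S$ has a beta law with first parameter
$\alpha_b+1$. Thus $t_b^{-1}\in L^2(\mu)$ and $\mu(t_b\le s)=O(s^{\alpha_b+1})$.
Since $|L\Psi|=O(\sum_bt_b^{-1})$, the first claim follows.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. The function $\chi_s=\prod_b\chi(t_b/s)$ has compact support in
$\Omega$, so
\[
 \EE[\chi_s\nabla v:\nabla\Psi]
 =-\EE[\chi_s\,v\cdot L\Psi]-\EE[v\cdot(\nabla\chi_s\cdot\nabla)\Psi].
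\]
As $s\to0$, we have $\chi_s\to1$ pointwise and
$\EE|\nabla\chi_s|^2=O(\sum_bs^{\alpha_b-1})\to0$. The identity follows.
\end{proof}

\end{document}
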